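# The groups of rational points in an arbitrary isogeny class of abelian varieties over a finite field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which finite abelian groups occur as groups of rational points in a given isogeny class of abelian varieties over a finite field, with no restriction on the dimension or on the Weil polynomial. The possible $\ell$-primary parts correspond to the constituents of an explicit product of rectangular Schur functions. The heights of the rectangles are the multiplicities of the Frobenius eigenvalues, and their widths are rounded Newton slopes. The answer was known for squarefree Weil polynomials, in dimension at most three, and for some special families. We also determine the Smith normal forms that occur in any nonsingular similarity class over a principal ideal domain, and the $\ell$-torsion group schemes ($\ell\neq p$) that occur in any isogeny class.

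## 1. Introduction

Let $A$ be an abelian variety of dimension $g$ over a finite field $\mathbb F_q$ of characteristic $p$. By Tate's theorem [Ta], its isogeny class is determined by its Weil polynomial $f\in\mathbb Z[t]$, the characteristic polynomial of Frobenius. Every variety $B$ in the class has $f(1)$ rational points, but the group $B(\mathbb F_q)$ varies with $B$.

**Problem.** Given $f$, which groups $B(\mathbb F_q)$ occur?

### 1.1. Previous results

* Tsfasman [Ts], Rück [Rü] and Voloch [Vo] solved the problem for elliptic curves.
* Zhu [Zh] treated varieties isogenous to a power of a simple supersingular variety.
* Rybakov [R1] solved it for squarefree $f$. In that case a group $G$ of order $f(1)$ occurs if and only if, for every prime $\ell$, the $\ell$-adic Newton polygon of $f(1-t)$ lies on or above the Hodge polygon of $G_\ell$. If $f$ has multiple roots, this condition is necessary but not sufficient.
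* Rybakov also solved it for surfaces [R2]. In [R4] he treated $f=P^rQ^s$ with $P$ separable, $\deg P\le2$ and $Q\mid P$, and $f=P\cdot(t\pm\sqrt q)^r$ with $P$ a separable quadratic.
* Kotelnikova [Ko] completed the case of threefolds. She used the Green–Klein theorem on extensions of finite modules to combine known answers for coprime factors of $f$.

The use of extensions was proposed by Meisner [Me], who announced a general classification. As noted in [Ko], the main theorems of [Me] are incorrect; see also Example 2 below.

The case these methods leave open is a power $P^m$, with $m\ge2$, of an $\ell$-adically irreducible polynomial of degree at least three. The Tate module then need not be a direct sum of $m$ modules with characteristic polynomial $P$. To my knowledge, the problem was open already for fourfolds with $f=P^2$.

### 1.2. New results

A module of finite length over a discrete valuation ring $\mathcal O$ with uniformizer $\pi$ has *type* $\mu=(\mu_1\ge\mu_2\ge\cdots)$ if it is isomorphic to $\bigoplus_i\mathcal O/\pi^{\mu_i}$. Let $s_\mu$ be the Schur function. We say that $\mu$ *occurs* in a symmetric function if the coefficient of $s_\mu$ in it is nonzero.

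Write $a\times c$ for the partition with $a$ parts equal to $c$, so that $s_{a\times0}=1$. For a finite list of partitions $\lambda^1,\lambda^2,\dots$ put
$$
S(\lambda^1,\lambda^2,\dots)=\prod_{a\ge1}\ \prod_k s_{a\times\lambda^a_k}.
$$
The partitions occurring in this product are given by the Littlewood–Richardson rule.

**Rounded slopes.** Let $P\in\mathcal O[t]$ be monic with $P(0)\ne0$. Take its roots in an algebraic closure of the completed fraction field, with $v(\pi)=1$. If exactly $d$ roots, counted with multiplicity, have valuation $\sigma$, then $d\sigma$ is an integer. Replace these $d$ valuations by $d$ integers from $\{\lfloor\sigma\rfloor,\lceil\sigma\rceil\}$ with sum $d\sigma$. Doing this for every $\sigma$ gives a partition $\lambda_\pi(P)$. For example, the valuations $(\frac43,\frac43,\frac43,\frac12,\frac12)$ give $(2,1,1,1,0)$.

**Theorem 1.** *Let $A$ be any abelian variety over $\mathbb F_q$. Write its Weil polynomial as $f=\prod_{a\ge1}f_a^{\,a}$, where the $f_a\in\mathbb Z[t]$ are monic, squarefree and pairwise coprime. Let $P_a$ be the monic polynomial $\pm f_a(1-t)$.*

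*A finite abelian group $G$ is isomorphic to $B(\mathbb F_q)$ for some $B$ isogenous to $A$ over $\mathbb F_q$ if and only if, for every prime $\ell$ (including $p$), the type of its $\ell$-primary part $G_\ell$ occurs in*
$$
S_\ell(f):=S\bigl(\lambda_\ell(P_1),\lambda_\ell(P_2),\dots\bigr).
$$

Thus each distinct root $\alpha$ of $f$ contributes one rectangle. Its height is the multiplicity $m_\alpha$ of $\alpha$, and its width $\lambda_\alpha$ is the rounded value of $v_\ell(1-\alpha)$.

The theorems of Klyachko and Knutson–Tao [Fu, Theorem 17] turn this into linear inequalities. They say that, for partitions with at most $n$ parts, $\mu$ occurs in $\prod_i s_{\nu^i}$ if and only if $\mu$ is the spectrum of a sum of Hermitian $n\times n$ matrices with spectra $\nu^i$, and that this holds if and only if the trace identity and Horn's inequalities hold. Every partition occurring in $S_\ell(f)$ has at most $\sum m_\alpha=2g$ parts. This gives the following.

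**Corollary.** *The types of the groups $B(\mathbb F_q)_\ell$ are exactly the integral spectra of the matrices $\sum_\alpha\lambda_\alpha\Pi_\alpha$, where $\Pi_\alpha$ is any orthogonal projection of rank $m_\alpha$ in $\mathbb C^{2g}$. They are the integer points of a convex polytope defined by Horn's inequalities.*

Theorem 1 rests on a statement of linear algebra in which semisimplicity is not needed.

**Theorem 2.** *Let $\mathcal O$ be a principal ideal domain with fraction field $K$, and let $\gamma\in M_n(\mathcal O)$ have nonzero determinant. Let $h_1,h_2,\dots$ be the monic invariant factors of the $K[t]$-module defined by $\gamma$, ordered so that $h_{i+1}\mid h_i$. Put $P_a=h_a/h_{a+1}$.*

*An $\mathcal O$-module $H$ of finite length is the cokernel of a matrix in $M_n(\mathcal O)$ similar to $\gamma$ over $K$ if and only if, for every prime $\pi$, the type of the $\pi$-primary part of $H$ occurs in $S(\lambda_\pi(P_1),\lambda_\pi(P_2),\dots)$.*

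Over a discrete valuation ring, after scaling by a power of $\pi$, this decides which double cosets $GL_n(\mathcal O)\pi^\mu GL_n(\mathcal O)$ meet an arbitrary conjugacy class of $GL_n(K)$. For regular semisimple classes this is the known nonemptiness criterion for Kottwitz–Viehmann varieties [KV, Ch].

The same method removes the separability hypothesis from the classification of $\ell$-torsion in [R3]. For $\ell\ne p$, the group scheme $B[\ell]$ is determined by the $\mathbb F_\ell[t]$-module $B[\ell](\overline{\mathbb F}_q)$, on which $t$ acts as Frobenius.

For each monic irreducible $\bar\varphi\in\mathbb F_\ell[t]$ choose a monic lift $\varphi\in\mathbb Z_\ell[t]$. Expand $f_a=\sum_ib_i\varphi^i$ with $\deg b_i<\deg\varphi$, and let $v(b_i)$ be the least valuation of a coefficient of $b_i$. We will see that there is a unique partition $\rho_\varphi(f_a)=(\rho_k)$ with
$$
\sum_k\min(j,\rho_k)=\min_i\bigl(i+j\,v(b_i)\bigr)\qquad(j=1,2,\dots).
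$$

**Theorem 3.** *Let $A$ and $f_a$ be as in Theorem 1, and let $\ell\neq p$. A finite $\mathbb F_\ell[t]$-module is isomorphic to $B[\ell](\overline{\mathbb F}_q)$ for some $B$ isogenous to $A$ if and only if, for every $\bar\varphi$, the type of its $\bar\varphi$-primary part occurs in $S(\rho_\varphi(f_1),\rho_\varphi(f_2),\dots)$.*

### 1.3. Method and credit

The starting point is Rybakov's idea in [R3]. He compares the reduction of a Tate module with a Newton polygon. To handle multiple roots, he presents the Tate module as the cokernel of a square matrix $X$ over the two-dimensional ring $\mathbb Z_\ell[t]$, one half of a matrix factorization. The invariant of interest is then the Smith form of $X$ on a curve: on $\ell=0$ for the $\ell$-torsion, and on $t=1$ for the group of points [R2, R4].

We blow up the closed point of that curve repeatedly and record the Smith form of $X$ along every exceptional curve. The resulting array of integers satisfies simple concavity conditions. The main step is the converse: every such array comes from a matrix. We build the matrix from a flag in a trivial vector bundle on the blow-up, and the construction works over every residue field. The conditions on the array involve only the rounded slopes. We may therefore replace the given polynomials by split ones, for which the Green–Klein theorem gives the answer.

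The conditions on the array are those in Kleber's form [Kb] of the Kirillov–Reshetikhin multiplicity formula (see [KSS] for type $A$). That formula suggested the argument but is not used in it. The treatment of the split case follows [Fu, §2], [Me] and [Ko]. The cohomological arguments on the blow-up are of a kind standard in the theory of rational singularities [Li]. An integral approximation of the Newton point also appears, for regular semisimple elements, in [Ch].

## 2. The local theorem

In §§2–4, $R$ is a two-dimensional regular local ring with maximal ideal $\mathfrak m=(x,y)$ and arbitrary residue field $\kappa$. The quotient $\bar R=R/yR$ is a discrete valuation ring with uniformizer $x$. For $P\in R$, let $\operatorname{ord}P\in\mathbb Z_{\ge0}\cup\{\infty\}$ be the valuation of its image in $\bar R$.

### 2.1. A chain of blow-ups

Let $Y_0=\operatorname{Spec}R$, with closed point $z_0$. For $j\geq1$, let $Y_j$ be the blow-up of $Y_{j-1}$ at $z_{j-1}$, with exceptional curve $E_j$. Let $z_j$ be the point where $E_j$ meets the strict transform of $y=0$. We also write $E_j$ for its strict transforms on later blow-ups. The usual charts give the following facts.

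* The local ring at $z_j$ is regular, with parameters $x$ and $y/x^j$. Its quotient by $y/x^j$ is $\bar R$, as an $R$-algebra.
* The only exceptional curve through $z_j$ is $E_j$, and its local equation there is $x$.
* The curve $E_j$ is $\mathbb P^1_\kappa$, with coordinate $y/x^j$.
* On $Y_N$, the curves $E_1,\dots,E_N$ form a chain in which consecutive curves meet transversally at one $\kappa$-point. We have $E_j^2=-2$ for $j<N$, and $E_N^2=-1$.

Here $D\cdot E_j$ means the degree of $\mathcal O(D)|_{E_j}$. For integers $c(1),\dots,c(N)$, with $c(0)=0$, it follows that
$$
\Bigl(\sum_{i=1}^Nc(i)E_i\Bigr)\cdot E_j=
\begin{cases}c(j-1)-2c(j)+c(j+1),&j<N,\\ c(N-1)-c(N),&j=N.\end{cases}
\tag{1}
$$

For $j\ge1$ let $w_j$ be the order of vanishing along $E_j$, so that $w_j(x)=1$ and $w_j(y)=j$. Put $w_0(P)=0$ for all $P\neq0$. Since $y/x^j$ restricts to a coordinate on $E_j$, a finite sum of distinct monomials with coefficients $u_{ab}\in R^\times$ satisfies
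$$
w_j\Bigl(\sum u_{ab}x^ay^b\Bigr)=\min(a+jb)\qquad(j\ge1).
\tag{2}
$$

A function $c$ on $\mathbb Z_{\ge0}$ is *concave* if $c(j-1)-2c(j)+c(j+1)\le0$ for all $j\ge1$. A concave function that is eventually constant is nondecreasing.

**Lemma 4.** *Let $0\ne P\in R$. The function $j\mapsto w_j(P)$ is concave. If $y\mid P$, then $w_j(P)\ge j$. If $y\nmid P$ and $j>\operatorname{ord}P$, then $P$ is a unit times $x^{\operatorname{ord}P}$ in the local ring at $z_j$, and so $w_j(P)=\operatorname{ord}P$.*

*Proof.* Take $N>j$. On $Y_N$ we have $\operatorname{div}P=C+\sum_iw_i(P)E_i$, where $C$ is effective and has no exceptional component. Since $\operatorname{div}P\cdot E_j=0$ and $C\cdot E_j\ge0$, formula (1) gives concavity.

The second assertion is clear. For the third, write $P=ux^e+yQ$ with $e=\operatorname{ord}P$ and $u\in R^\times$. Then $P=x^e\bigl(u+x^{j-e}(y/x^j)Q\bigr)$. ∎

If $y\nmid P$, the differences $w_j(P)-w_{j-1}(P)$ are therefore nonincreasing and eventually zero. They are the column lengths of a partition $\lambda(P)$, which is characterized by
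$$
w_j(P)=\sum_k\min\bigl(j,\lambda_k(P)\bigr)\qquad(j\ge0).
\tag{3}
$$

### 2.2. Statement

Fix $h_1,\dots,h_r\in R\setminus yR$ with $r\geq1$ and $h_{i+1}\mid h_i$. Put $h_i=1$ for $i>r$, and $P_a=h_a/h_{a+1}$.

A finitely generated $R$-module $M$ is *of class $h$* if it has no nonzero submodule of finite length and
$$
M_{\mathfrak p}\cong\bigoplus_iR_{\mathfrak p}/h_iR_{\mathfrak p}\quad\text{for every prime $\mathfrak p$ of height one.}
$$
Such a module is torsion and satisfies $M_{(y)}=0$. Hence $M/yM$ has finite length over $\bar R$.

**Theorem 5.** *There is a module $M$ of class $h$ such that $M/yM$ has type $\mu$ if and only if $\mu$ occurs in $S(\lambda(P_1),\dots,\lambda(P_r))$.*

We first prove a different criterion. An *admissible array* for $(h,\mu)$ consists of an integer $n\ge r$ with $\mu_{n+1}=0$, and integers $m_i(j)$ for $1\le i\le n$ and $j\ge0$, with the following properties.

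* **(A1)** For each $j$, we have $m_1(j)\ge\dots\ge m_n(j)$.
* **(A2)** For each $i$, we have $m_i(0)=0$, and $m_i(j)=\mu_i$ for all large $j$.
* **(A3)** For $0\le a\le n$, the function
$$c_a(j)=\sum_{i=a+1}^n\bigl(m_i(j)-w_j(h_i)\bigr)$$
is concave, and $c_0$ is identically zero.

**Proposition 6.** *There is a module $M$ of class $h$ such that $M/yM$ has type $\mu$ if and only if there is an admissible array for $(h,\mu)$.*

## 3. Flags on the blow-up

Fix $N\ge1$. Put $Y=Y_N$ and $E=E_1+\dots+E_N$.

The morphism $Y\to\operatorname{Spec}R$ is projective and birational, and $R$ is normal. Hence $H^0(Y,\mathcal O_Y)=R$. The cohomology modules of a coherent sheaf on $Y$ are finitely generated over $R$. Moreover $H^2$ vanishes, because the fibres have dimension at most one [Ha, III.5.2, III.11.2]. Thus $H^1(Y,-)$ is right exact on coherent sheaves.

The ideal $\mathfrak m\mathcal O_Y$ is invertible and vanishes to order one along each $E_j$. So it equals $\mathcal O_Y(-E)$.

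**Lemma 7.** *Let $\mathcal V$ be a vector bundle on $Y$ whose restriction to each $E_j$ is trivial. Then $H^1(Y,\mathcal V)=0$, and $\mathcal V$ is trivial. In particular, $H^1(Y,\mathcal O_Y)=0$.*

*Proof.* Trivializations on the $E_j$ can be matched successively at the nodes of the chain. So $\mathcal V|_E$ is trivial. A chain of projective lines has $H^1(E,\mathcal O_E)=0$, hence $H^1(E,\mathcal V|_E)=0$.

Apply $H^1$ to the exact sequence
$$
\mathcal V^{\oplus2}\xrightarrow{(x,y)}\mathcal V\to\mathcal V|_E\to0.
$$
This gives $H^1(Y,\mathcal V)=\mathfrak mH^1(Y,\mathcal V)$. By Nakayama's lemma, $H^1(Y,\mathcal V)=0$.

The sheaf $\mathfrak m\mathcal V$ is a quotient of $\mathcal V^{\oplus2}$, so $H^1(Y,\mathfrak m\mathcal V)=0$ as well. A trivializing set of sections of $\mathcal V|_E$ therefore lifts to $Y$. The locus where the lifts fail to be a basis is closed and disjoint from $E$. It is empty, because $Y$ is proper over a local ring and $E$ is the closed fibre. ∎

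By a *flag* in a bundle of rank $n$ we mean a filtration $0=\mathcal F_0\subset\dots\subset\mathcal F_n$ of the bundle whose successive quotients are line bundles.

**Lemma 8.** *Let $e_1,\dots,e_n$ be integers such that $e_1+\dots+e_a\le0$ for all $a$, with equality for $a=n$. Over any field, the trivial bundle of rank $n$ on $\mathbb P^1$ has a flag with $\mathcal F_a/\mathcal F_{a-1}\cong\mathcal O(e_a)$ for all $a$.*

*Proof.* Let $u,u'$ be homogeneous coordinates. If $e\le0\le e'$, the forms $u^{-e}$ and $(u')^{e'}$ have no common zero. They define an exact sequence
$$
0\to\mathcal O(e)\to\mathcal O\oplus\mathcal O(e+e')\to\mathcal O(e')\to0.
\tag{4}
$$

We use induction on $n$, the case $n=1$ being trivial. Let $n\ge2$. Since $e_1\le0\le e_n$, there is an $i<n$ with $e_i\le0\le e_{i+1}$. Replace these two terms by their sum. The shorter sequence satisfies the hypothesis, so it comes from a flag $\mathcal F'_\bullet$ in $\mathcal O^{n-1}$.

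In $\mathcal O\oplus\mathcal O^{n-1}$, put
$$
\mathcal F_a=0\oplus\mathcal F'_a\quad(a<i),\qquad \mathcal F_a=\mathcal O\oplus\mathcal F'_{a-1}\quad(a>i).
$$
Then $\mathcal F_{i+1}/\mathcal F_{i-1}\cong\mathcal O\oplus\mathcal O(e_i+e_{i+1})$. Take $\mathcal F_i$ to be the preimage of the subbundle $\mathcal O(e_i)$ given by (4). ∎

**Lemma 9.** *Let $\mathcal L_1,\dots,\mathcal L_n$ be line bundles on $Y$. Suppose that*
$$
\deg(\mathcal L_1\otimes\dots\otimes\mathcal L_a)|_{E_j}\le0
$$
*for all $a$ and $j$, with equality for $a=n$. Then $\mathcal O_Y^n$ has a flag with $\mathcal F_a/\mathcal F_{a-1}\cong\mathcal L_a$ for all $a$.*

*Proof.* For every vector bundle $\mathcal H$ on $Y$, the restriction map
$$
H^1(Y,\mathcal H)\to\bigoplus_jH^1(E_j,\mathcal H|_{E_j})
\tag{5}
$$
is surjective. Indeed, $H^1$ is right exact, and the cokernel of $\mathcal H\to\bigoplus_j\mathcal H|_{E_j}$ is supported at the nodes of $E$, so its $H^1$ vanishes.

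By Lemma 8, for each $j$ there is a flag $\mathcal F^{(j)}_\bullet$ in $\mathcal O_{E_j}^n$ with quotients $\mathcal L_a|_{E_j}$. Starting from $\mathcal F_0=0$, we construct extensions
$$
0\to\mathcal F_{a-1}\to\mathcal F_a\to\mathcal L_a\to0
$$
on $Y$ such that $\mathcal F_a|_{E_j}\cong\mathcal F_a^{(j)}$ for all $j$.

Suppose $\mathcal F_{a-1}$ has been constructed, and put $\mathcal H=\mathcal F_{a-1}\otimes\mathcal L_a^{-1}$. Each $\mathcal F_a^{(j)}$ is an extension of $\mathcal L_a|_{E_j}$ by $\mathcal F_{a-1}|_{E_j}$, and so gives a class in $H^1(E_j,\mathcal H|_{E_j})$. By (5), these classes are the restrictions of one class in $H^1(Y,\mathcal H)=\operatorname{Ext}^1(\mathcal L_a,\mathcal F_{a-1})$. Let $\mathcal F_a$ be the corresponding extension.

The bundle $\mathcal F_n$ is trivial on every $E_j$. By Lemma 7 it is trivial. ∎

## 4. Proof of Proposition 6

Two square matrices over a ring are *equivalent* if they differ by left and right multiplication by invertible matrices.

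### 4.1. From a module to an array

Let $M$ be of class $h$, with $M/yM$ of type $\mu$. Since $M$ has no nonzero submodule of finite length, the Auslander–Buchsbaum formula shows that its projective dimension is at most one. As $M$ is torsion, there is an exact sequence
$$
0\to R^n\xrightarrow{X}R^n\to M\to0.
$$
Adding an identity block to $X$, we may assume $n\ge r$. Over $\bar R$, the matrix $X$ is equivalent to $\operatorname{diag}(x^{\mu_1},\dots,x^{\mu_n})$, and $\mu_{n+1}=0$. Over $R_{\mathfrak p}$, for $\mathfrak p$ of height one, it is equivalent to $\operatorname{diag}(h_1,\dots,h_n)$.

For $j\ge1$, let $m_1(j)\ge\dots\ge m_n(j)$ be the exponents in the Smith form of $X$ over the valuation ring of $w_j$. Put $m_i(0)=0$. Then (A1) holds. For $0\le a<n$ and $j\ge0$ we have
$$
\sum_{i>a}m_i(j)=\min_\Delta w_j(\Delta),
\tag{6}
$$
where $\Delta$ runs over the nonzero minors of $X$ of size $n-a$.

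By Lemma 4, for large $j$ the right side of (6) equals $\min_\Delta\operatorname{ord}\Delta=\sum_{i>a}\mu_i$. This proves (A2).

Put $g_a=h_{a+1}\cdots h_n$. Each minor $\Delta$ of size $n-a$ is divisible by $g_a$ in $R_{\mathfrak p}$ for every $\mathfrak p$ of height one. Since $R$ is factorial, $\Delta/g_a\in R$. By (6),
$$
c_a(j)=\min_\Delta w_j(\Delta/g_a).
$$
By Lemma 4 this is a minimum of concave functions, so it is concave. Also $c_n=0$ by definition. Finally, $\det X/g_0$ is a unit at every prime of height one, hence a unit of $R$. So $c_0=0$, and (A3) holds.

### 4.2. From an array to a module

Let $(m_i(j))$ be admissible. Choose $N>\operatorname{ord}h_1$ so large that $m_i(j)=\mu_i$ for all $i$ and all $j\ge N$. By Lemma 4, each $c_a$ is constant for $j\ge N$. Being concave with $c_a(0)=0$, it is nondecreasing and nonnegative. In particular,
$$
m_n(j)=c_{n-1}(j)+w_j(h_n)\ge0.
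$$

**Step 1: divisors.** On $Y=Y_N$, write $\operatorname{div}h_i=C_i+\sum_jw_j(h_i)E_j$, and define
$$
D_i=C_i+\sum_{j=1}^Nm_i(j)E_j\qquad(1\le i\le n).
$$
Since $h_{i+1}\mid h_i$, we have $C_i\ge C_{i+1}\geq0$. Together with (A1) and $m_n(j)\geq0$, this gives
$$
D_1\ge D_2\ge\dots\ge D_n\ge0.
\tag{7}
$$

By the definition of $c_a$, the divisor $\sum_{i>a}D_i$ is linearly equivalent to $\sum_jc_a(j)E_j$. Since $c_0=0$, the divisor $\sum_{i=1}^nD_i$ is principal. Therefore
$$
-(D_1+\dots+D_a)\sim\sum_jc_a(j)E_j.
$$
The function $c_a$ is concave and nondecreasing. By (1), this divisor has degree at most zero on every $E_j$. For $a=n$ the degree is zero.

Lemma 9 now gives a flag $\mathcal F_\bullet$ in $\mathcal F=\mathcal O_Y^n$ with
$$
\mathcal F_i/\mathcal F_{i-1}\cong\mathcal O_Y(-D_i).
$$

**Step 2: a second trivial bundle.** Inside the sheaf of rational sections of $\mathcal F$, put
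$$
\mathcal G_a=\sum_{i\le a}\mathcal F_i(D_i),\qquad\mathcal G=\mathcal G_n.
$$
Near any point of $Y$, choose a basis $\varepsilon_1,\dots,\varepsilon_n$ of $\mathcal F$ such that $\varepsilon_1,\dots,\varepsilon_i$ span $\mathcal F_i$ for each $i$. Choose local equations $d_i$ of the $D_i$. By (7), the $d_i$ are regular functions and $d_i\mid d_k$ for $k\le i$. Hence, locally,
$$
\mathcal G_a=\bigoplus_{i\le a}\mathcal O_Y\cdot d_i^{-1}\varepsilon_i.
$$
This description has two consequences.

* We have $\mathcal F\subset\mathcal G$, and in suitable local bases the inclusion is $\operatorname{diag}(d_1,\dots,d_n)$.
* Projection of $\mathcal G_a$ to the rational sections of $\mathcal F_a/\mathcal F_{a-1}$ induces an isomorphism
$$\mathcal G_a/\mathcal G_{a-1}\cong(\mathcal F_a/\mathcal F_{a-1})(D_a)\cong\mathcal O_Y.$$

Since $H^1(Y,\mathcal O_Y)=0$, all these extensions split. So $\mathcal G\cong\mathcal O_Y^n$.

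**Step 3: the matrix.** Both $\mathcal F$ and $\mathcal G$ are trivial, and $H^0(Y,\mathcal O_Y)=R$. The inclusion $\mathcal F\subset\mathcal G$ is therefore given by a matrix $X\in M_n(R)$ with $\det X\ne0$. Over every local ring of $Y$, the matrix $X$ is equivalent to $\operatorname{diag}(d_1,\dots,d_n)$.

Put $M=\operatorname{coker}(X:R^n\to R^n)$. It has projective dimension at most one, so it has no nonzero submodule of finite length. The morphism $Y\to\operatorname{Spec}R$ is an isomorphism over the complement of the closed point, and there $D_i=\operatorname{div}h_i$. Hence $M$ is of class $h$.

By Lemma 4, no $C_i$ passes through $z_N$. So $D_i$ has local equation $x^{m_i(N)}=x^{\mu_i}$ at $z_N$. Thus $X$ is equivalent to $\operatorname{diag}(x^{\mu_1},\dots,x^{\mu_n})$ over $\mathcal O_{Y,z_N}$, and hence over its quotient $\bar R$. So $M/yM$ has type $\mu$. ∎

## 5. Lattices and the proof of Theorem 5

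In Lemmas 10 and 11, $\mathcal O$ is a complete discrete valuation ring with uniformizer $\pi$, valuation $v$ and fraction field $K$.

**Lemma 10.** *Let $h_1,\dots,h_r\in\mathcal O[t]$ be monic with $h_{i+1}\mid h_i$, and let $V=\bigoplus_iK[t]/(h_i)$. Let $\mathfrak n$ be a maximal ideal of $\mathcal O[t]$ containing $\pi$, and let $R=\mathcal O[t]_{\mathfrak n}$. Up to isomorphism, the $R$-modules of class $h$ are exactly the localizations $T_{\mathfrak n}$ of the $t$-stable $\mathcal O$-lattices $T\subset V$.*

*Proof.* The finite $\mathcal O$-algebra $\Lambda=\mathcal O[t]/(h_1)$ is the product of its localizations at maximal ideals. So $\Lambda_{\mathfrak n}=R/h_1R$ is a direct factor of $\Lambda$, possibly zero. Correspondingly $V=V_{\mathfrak n}\oplus V'$, and $T_{\mathfrak n}$ is a direct summand of $T$ for every stable lattice $T$.

In particular $T_{\mathfrak n}$ has no $\pi$-torsion, and so no nonzero submodule of finite length. Let $\mathfrak p\subset R$ have height one. If $\mathfrak p=(\pi)$, then $h_1\notin\mathfrak p$, and both $T_{\mathfrak p}$ and $\bigoplus_iR_{\mathfrak p}/(h_i)$ vanish. Otherwise $\pi\notin\mathfrak p$, and $T_{\mathfrak p}=V_{\mathfrak p}=\bigoplus_iR_{\mathfrak p}/(h_i)$. So $T_{\mathfrak n}$ is of class $h$.

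Conversely, let $M$ be of class $h$. Its associated primes have height one and contain $h_1$, so they do not contain $\pi$. The module $M$ embeds in the sum of its localizations at these primes. Hence $h_1M=0$ and $M$ has no $\pi$-torsion. It follows that $M$ is free of finite rank over $\mathcal O$.

Now $M\otimes_{\mathcal O}K$ and $V_{\mathfrak n}$ are modules over the Artinian ring $\Lambda_{\mathfrak n}[1/\pi]$, and their localizations at every prime of this ring are isomorphic. So they are isomorphic. This makes $M$ a stable lattice in $V_{\mathfrak n}$. Let $T$ be its direct sum with any stable lattice in $V'$. ∎

We use the following classical result; see [Kl] and [Fu].

**Green–Klein theorem.** *Over a discrete valuation ring, there is an exact sequence $0\to H'\to H\to H''\to0$ of modules of types $\nu,\mu,\rho$ respectively if and only if $\mu$ occurs in $s_\nu s_\rho$.*

**Lemma 11.** *Let $\gamma$ be a diagonalizable operator on a finite-dimensional $K$-vector space. Suppose its distinct eigenvalues $\theta_1,\dots,\theta_s$ lie in $\mathcal O\setminus\{0\}$ and have multiplicities $a_1,\dots,a_s$. As $T$ runs over the $\gamma$-stable lattices, the types of $T/\gamma T$ are exactly the partitions occurring in $\prod_is_{a_i\times v(\theta_i)}$.*

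*Proof.* We use induction on $s$, the case $s=0$ being trivial. Put $\theta=\theta_s$ and $a=a_s$. Let $V'$ be the sum of the first $s-1$ eigenspaces.

Littlewood–Richardson coefficients are nonnegative. By induction and the Green–Klein theorem, it therefore suffices to prove the following: the modules $T/\gamma T$ are exactly the extensions of $(\mathcal O/\theta)^a$ by modules $T'/\gamma T'$, where $T'\subset V'$ is a stable lattice.

Given $T$, put $T'=T\cap V'$. The quotient $T/T'$ is free of rank $a$, and $\gamma$ acts on it as $\theta\neq0$. The snake lemma gives an exact sequence
$$
0\to T'/\gamma T'\to T/\gamma T\to(\mathcal O/\theta)^a\to0.
$$

Conversely, let $H$ be an extension of $(\mathcal O/\theta)^a$ by $T'/\gamma T'$. Lift the standard generators of $(\mathcal O/\theta)^a$ to $\eta_1,\dots,\eta_a\in H$, and choose $b_k\in T'$ representing $\theta\eta_k$. Extend $\gamma|_{T'}$ to an operator $\tilde\gamma$ on $T=T'\oplus\bigoplus_{k=1}^a\mathcal O\varepsilon_k$ by
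$$
\tilde\gamma\varepsilon_k=\theta\varepsilon_k-b_k.
$$
Sending $\varepsilon_k$ to $\eta_k$ gives a surjection $T/\tilde\gamma T\to H$. Both modules have the same length, so it is an isomorphism. Since $\theta$ is not an eigenvalue on $V'$, the operator $\tilde\gamma$ is diagonalizable over $K$, and so it is similar to $\gamma$. ∎

**Proof of Theorem 5.** By (3),
$$
w_j(h_i)=\sum_{a\ge i}\sum_k\min\bigl(j,\lambda_k(P_a)\bigr).
$$
Conditions (A1)–(A3) involve $h$ only through $r$ and these integers. By Proposition 6, the set of possible types $\mu$ therefore depends only on the list of partitions $\lambda(P_1),\dots,\lambda(P_r)$. In particular it does not otherwise depend on $R$. It is enough to compute it in one example with the same list.

Take $R'=\mathbb Z_2[t]_{(2,t)}$ with $(x,y)=(2,t)$. For each nonzero part $\lambda_k(P_a)$, choose $\theta_{a,k}\in\mathbb Z_2$ of valuation $\lambda_k(P_a)$, with all the $\theta_{a,k}$ distinct. Put
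$$
P'_a=\prod_k(t-\theta_{a,k}),\qquad h'_i=\prod_{a\ge i}P'_a.
$$
By (2), $w_j(t-\theta_{a,k})=\min(j,\lambda_k(P_a))$. Hence $\lambda(P'_a)=\lambda(P_a)$.

On $V=\bigoplus_i\mathbb Q_2[t]/(h'_i)$, the operator $t$ is diagonalizable, and its eigenvalue $\theta_{a,k}$ has multiplicity $a$. Since $h'_1$ is a power of $t$ modulo $2$, every stable lattice in $V$ equals its localization at $(2,t)$. By Lemma 10, these lattices are exactly the modules of class $h'$. By Lemma 11, the types of their quotients by $t$ are the partitions occurring in $\prod_{a,k}s_{a\times\lambda_k(P_a)}$. ∎

## 6. Proofs of Theorems 1–3

### Proof of Theorem 2

The polynomials $h_i$ and $P_a$ are monic divisors of the characteristic polynomial of $\gamma$. So they lie in $\mathcal O[t]$ and have nonzero constant term. The cokernels in question are the modules $T/\gamma T$, where $T\subset K^n$ is a $\gamma$-stable lattice.

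First let $\mathcal O$ be a complete discrete valuation ring. Let $t$ act as $\gamma$, and take
$$
\mathfrak n=(\pi,t),\qquad R=\mathcal O[t]_{\mathfrak n},\qquad(x,y)=(\pi,t).
$$
Then $\bar R=\mathcal O$. The module $T/\gamma T$ is supported at $\mathfrak n$, so it equals $T_{\mathfrak n}/tT_{\mathfrak n}$. By Lemma 10 and Theorem 5, it only remains to check that $\lambda(P)=\lambda_\pi(P)$ for every monic $P=\sum b_it^i\in\mathcal O[t]$ with $P(0)\neq0$.

By (2) and the multiplicativity of Gauss valuations,
$$
w_j(P)=\min_i\bigl(v(b_i)+ij\bigr)=\sum_{P(\beta)=0}\min\bigl(j,v(\beta)\bigr),
$$
where roots are counted with multiplicity. For an integer $j$, the function $\min(j,\cdot)$ is affine on each interval $[\lfloor\sigma\rfloor,\lceil\sigma\rceil]$. So rounding the valuations as in §1.2 does not change the last sum. By (3), $\lambda(P)=\lambda_\pi(P)$.

Now let $\mathcal O$ be any principal ideal domain. A lattice in $K^n$ is determined by its completions. These may be prescribed arbitrarily at finitely many primes and taken to be standard at the others. The lattice is $\gamma$-stable if and only if all its completions are. Invariant factors do not change under field extension. At a prime not dividing $\det\gamma$, the cokernel is trivial and the product of Schur functions is $1$. So the theorem follows from the complete case. ∎

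### Tate modules

We recall some standard facts; see [Ta] and [R1, §§2–3]. For any prime $\ell$, let $T_\ell(A)=\varprojlim A(\overline{\mathbb F}_q)[\ell^n]$ and $V_\ell=T_\ell(A)\otimes\mathbb Q_\ell$. The Frobenius endomorphism $F$ is annihilated by the squarefree polynomial $\prod_af_a$, so it acts semisimply on every $V_\ell$. For $\ell\ne p$, its characteristic polynomial on $V_\ell$ is $f$. On $V_p$, its eigenvalues are the roots of $f$ that are $p$-adic units, with the same multiplicities as in $f$.

If $B$ is isogenous to $A$, then $T_\ell(B)$ is isomorphic to an $F$-stable lattice $T\subset V_\ell$. The $\ell$-primary part of $B(\overline{\mathbb F}_q)$ is then $V_\ell/T$. Taking fixed points of $F$ gives
$$
B(\mathbb F_q)_\ell\cong(1-F)^{-1}T/T\cong T/(1-F)T.
\tag{8}
$$

Conversely, suppose $F$-stable lattices $T'_\ell\subset V_\ell$ are given for finitely many primes $\ell$. After scaling, we may assume $T'_\ell\supset T_\ell(A)$. Then $\bigoplus_\ell T'_\ell/T_\ell(A)$ is a finite Galois-stable subgroup of $A(\overline{\mathbb F}_q)$. The quotient $B$ of $A$ by the corresponding étale subgroup scheme satisfies $T_\ell(B)\cong T'_\ell$ for all these $\ell$, compatibly with $F$.

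### Proof of Theorem 1

Apply Theorem 2 over $\mathbb Z_\ell$ to $\gamma=1-F$ acting on $T_\ell(A)$.

If $\ell\ne p$, semisimplicity shows that the quotients $h_a/h_{a+1}$ of its invariant factors are the polynomials $P_a=\pm f_a(1-t)$. If $\ell=p$, they are obtained from the $P_a$ by deleting the roots $1-\alpha$ with $v_p(\alpha)>0$. The deleted roots have valuation zero, so they contribute only factors $s_{a\times0}=1$.

In both cases, the types of $T/(1-F)T$ for $F$-stable lattices $T\subset V_\ell$ are exactly the partitions occurring in $S_\ell(f)$. By (8), the condition of the theorem is necessary.

Conversely, let $G$ satisfy the condition. If $\ell\nmid f(1)$, then $S_\ell(f)=1$, so $G_\ell=0$. For each $\ell\mid f(1)$, choose a stable lattice $T'_\ell$ with $T'_\ell/(1-F)T'_\ell\cong G_\ell$. Let $B$ be an isogenous variety realizing all these lattices. It has $f(1)$ rational points, and (8) gives $B(\mathbb F_q)\cong G$. ∎

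### Proof of Theorem 3

We have $B[\ell](\overline{\mathbb F}_q)=T_\ell(B)/\ell T_\ell(B)$. So we must describe the modules $T/\ell T$, where $T\subset V_\ell$ is an $F$-stable lattice. Now let $t$ act as $F$. The quotients $h_a/h_{a+1}$ of the invariant factors are then the $f_a$.

A stable lattice $T$ is the direct sum of its localizations at the maximal ideals $\mathfrak n=(\ell,\varphi)$, and these summands can be chosen independently. The $\bar\varphi$-primary part of $T/\ell T$ is $T_{\mathfrak n}/\ell T_{\mathfrak n}$.

Take $R=\mathbb Z_\ell[t]_{\mathfrak n}$ and $(x,y)=(\varphi,\ell)$. The $h_i$ are monic, so they are not divisible by $y$. In the expansion $f_a=\sum b_i\varphi^i$, each nonzero $b_i$ is $\ell^{v(b_i)}$ times a unit of $R$, because $\deg b_i<\deg\varphi$. By (2),
$$
w_j(f_a)=\min_i\bigl(i+j\,v(b_i)\bigr)\qquad(j\geq1).
$$
By (3), the partition $\rho_\varphi(f_a)$ exists and equals $\lambda(f_a)$. The theorem now follows from Lemma 10 and Theorem 5. ∎

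## 7. Examples

**Example 1: squarefree polynomials.** If $f=f_1$, all the rectangles have one row. The coefficient of $s_\mu$ in $S_\ell(f)$ is then the Kostka number $K_{\mu\lambda}$, where $\lambda=\lambda_\ell(P_1)$. It is nonzero exactly when $\mu$ dominates $\lambda$. This is Rybakov's condition [R1] that the Newton polygon lie on or above the Hodge polygon, with the same endpoints.

**Example 2: all powers of a simple surface.** The polynomial $P=t^4-2t^2+9$ is the Weil polynomial of an ordinary abelian surface $A$ over $\mathbb F_3$, with $P(1)=8$. All roots of
$$
P(1-t)=t^4-4t^3+4t^2+8
$$
have $2$-adic valuation $3/4$. The rounded slopes are $(1,1,1,0)$, so $S_2(P^m)=(s_{m\times1})^3$.

A partition $\mu$ occurs in this product exactly when its conjugate dominates $(m,m,m)$. This means that $|\mu|=3m$ and $\mu_1\le3$. So the groups of points in the isogeny class of $A^m$ are exactly the abelian groups of order $8^m$ that are killed by $8$.

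For $m=2$ the list includes $(\mathbb Z/4)^3$. This group is not a product of two groups of order $8$, contrary to [Me, Theorem 1.2].

**Example 3: torsion on surfaces.** Let $f=(t-c)^2Q(t)$, where $c=\pm\sqrt q\in\mathbb Z$ and $Q$ is a separable quadratic with $Q(c)\ne0$. Suppose $\ell\neq p$ and $Q\equiv(t-c)^2\pmod\ell$. Take $\varphi=t-c$.

The product in Theorem 3 is $s_{(1,1)}s_{(1)}^2$ if $\ell^2\mid Q(c)$, and $s_{(1,1)}s_{(2)}$ otherwise. So Frobenius can act on $B[\ell]$ with two Jordan blocks of size two exactly when $\ell^2\mid Q(c)$. This recovers the exceptional case (7c)(ii) of [R3, Theorem 6.1].
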